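\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}

\title{Uniqueness and phase equivalence for coupled channels\\ with threshold differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to what extent the open-channel scattering matrix fixes a coupled-channel potential. Let $\gamma_*^2$ be the difference between the highest and the lowest threshold. The scattering matrix and the bound-state data determine the potential in the class $\int e^{\gamma r}|V|\,dr<\infty$ if and only if $\gamma\ge\gamma_*$. For $\gamma<\gamma_*$, every potential of the class lies in families of arbitrary dimension with identical data. Supersymmetry accounts for the whole ambiguity: two exponentially decreasing potentials have the same scattering matrix if and only if one is a limit of phase-equivalent supersymmetric partners of the other. For two channels without bound states, the missing information is exactly one analytic function. An elementary transparent potential shows that the critical rate cannot be lowered.
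\end{abstract}

\section{Introduction}

When coupled radial equations share one threshold, the scattering matrix and the bound-state data determine the potential \cite{AM,AW}. Inelastic collisions involve different thresholds. The Marchenko equation, extended to this case by Cox (see \cite[section IX.4]{CS}), then contains matrix elements which connect open to closed channels and are not measured. For a potential of finite range they can in principle be obtained by analytic continuation (compare \cite{BSL} for the whole line). In practice they are set to zero and corrected iteratively \cite{Z}, or extrapolated from above the threshold \cite{Kh}. This leaves a basic question. Which potentials are determined by the measurable data, and what is the ambiguity for the others?

Samsonov, Sparenberg and Baye \cite{SSB} approached the inelastic problem with supersymmetric (SUSY) transformations of bounded, exponentially decreasing potentials. They extended the solvable models of Cox \cite{Cox} and proposed iterated transformations as the route to a general solution. The later review \cite{BSPS} calls the analysis of this case preliminary. Known phase-equivalent transformations for coupled channels remove or add a bound state or change its normalization \cite{SB,LSSB,ShS}. On the whole line, transparent interaction matrices without bound states are reported in \cite{CZA}, so an ambiguity of another kind is to be expected. We know of no result that describes this ambiguity or gives the exact condition under which it disappears.

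The present paper does both, for any number of channels, in a setting which contains that of \cite{SSB}. The answer involves
\[
\gamma_*=\sqrt{\Delta_n-\Delta_1},
\]
the wave number of the lowest channel at the highest threshold. If the potential is only known to decay at an exponential rate below $\gamma_*$, it is never determined by the data (Theorem \ref{T1}). From the rate $\gamma_*$ on, it always is (Theorem \ref{T2}). Our main result, Theorem \ref{T3}, states that the potentials with a given scattering matrix are precisely the limits of the phase-equivalent SUSY partners of any one of them. In these theorems only the difference of the two potentials needs to decay exponentially.

The tools are classical: binary Darboux transformations \cite{MS}, Liouville's theorem as used in uniqueness proofs since Levinson \cite{Lev}, and the dressing method of Zakharov and Shabat \cite{ZS}. The use of spaces of solutions ordered by growth rate follows Beals and Coifman \cite{BC}. The key observation is that the map relating two phase-equivalent equations is analytic at infinite energy, and that its singularities can be reduced to poles one threshold at a time.

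Section 2 introduces this map. Section 3 constructs SUSY transformations that leave all data unchanged. Section 4 proves uniqueness at and above the critical rate, and Section 5 proves the main theorem. Section 6 treats two-channel examples and identifies the missing data exactly. Section 7 contains conclusions.

\section{Multichannel scattering}

\subsection{Solutions and their growth}

We consider $N$ coupled equations on $r\ge0$,
\begin{equation}\label{schr}
Hy=Ey,\qquad H=-\frac{d^2}{dr^2}+V(r)+\Delta ,
\end{equation}
with the Dirichlet condition at the origin. The diagonal threshold matrix $\Delta$ has distinct entries $\Delta_1<\dots<\Delta_n$, $n\ge2$, which may be repeated. Let $d_j$ be the number of channels with threshold at most $\Delta_j$. We put $d_0=0$, $\Delta_0=-\infty$ and $\Delta_{n+1}=+\infty$.

A \emph{potential} is a bounded, measurable, real symmetric matrix function with $\int_r^{r+1}|V|\to0$ as $r\to\infty$. Coulomb and centrifugal tails are thus allowed. The essential spectrum of $H$ is $[\Delta_1,\infty)$. The \emph{Faddeev class} is defined by $\int(1+r)|V|\,dr<\infty$, and we write
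\[
\|V\|_\gamma=\int_0^\infty e^{\gamma r}|V(r)|\,dr .
\]
The potentials of \cite{SSB} are those with $\|V\|_\gamma<\infty$ for some $\gamma>0$.

Let $k_j=\sqrt{E-\Delta_j}$ with $\nu_j=\im k_j\ge0$, and let $\nu_0=0$. On
\[
D_j=\C\setminus[\Delta_j,\infty)\qquad(D_{n+1}=\C)
\]
one has $\nu_j>\nu_{j-1}$, for $1\le j\le n$. Since $k_1$ and $k_n$ lie in the same quadrant and $k_1^2-k_n^2=\gamma_*^2$,
\begin{equation}\label{gap}
\nu_n-\nu_1\le|k_n-k_1|\le\gamma_* .
\end{equation}
Moreover $\nu_n-\nu_1=\gamma_*$ only at $E=\Delta_1$, and $\nu_n-\nu_1\to0$ as $E\to\infty$.

The Cauchy data $(y(r),y'(r))$ obey a first-order system with matrix $A$ and fundamental matrix $\Phi$,
\[
A=\begin{pmatrix}0&I\\V+\Delta-E&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\eta&\varphi\\ \eta'&\varphi'\end{pmatrix},\qquad \Phi(E,0)=I .
\]
We identify a solution with its Cauchy data at $r=0$. The columns of $\varphi$ span the space $\cR$ of \emph{regular} solutions. The Wronskian $W[y,z]=y^Tz'-y'^Tz$ is a symplectic form on the solutions at a given energy. An estimate $y=O(e^{\lambda r})$ refers to both $y$ and $y'$. A function of $E$ is called \emph{real} if $F(\bar E)=\overline{F(E)}$.

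\begin{lemma}\label{Lflag}
For $1\le j\le n$ and $E\in D_j$, let $\cF_j$ and $\cG_{j-1}$ be the spaces of solutions which satisfy, for every $\delta>0$,
\[
y=O(e^{(-\nu_j+\delta)r})\qquad\text{and}\qquad y=O(e^{(\nu_{j-1}+\delta)r})
\]
respectively. They have dimensions $N-d_{j-1}$ and $N+d_{j-1}$, depend holomorphically on $E$, and are each other's $W$-orthogonal complements. For Cauchy data of unit norm at the origin, the estimates are locally uniform in $E$. The second estimate also holds for $j=n+1$, with $\cG_n$ the space of all solutions.
\end{lemma}

\begin{proof}
This is the standard stability of exponential dichotomies \cite{Cop}. Write $A=A_0+A_1$, where $A_1$ contains $V$. The eigenvalues of $A_0$ are $\pm ik_l$. Fix $E_0$ and a real $\lambda$ different from their real parts, and let $p(E)$ be the Riesz projection on the eigenvalues with real part below $\lambda$. The solutions of order $e^{\lambda r}$ are given by
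\[
u(r)=e^{A_0(r-r_0)}pc+\int_{r_0}^re^{A_0(r-s)}pA_1u\,ds-\int_r^\infty e^{A_0(r-s)}(I-p)A_1u\,ds .
\]
For large $r_0$ this is a contraction in the norm $\sup_{r\ge r_0}e^{-\lambda r}|u|$, uniformly for $E$ near $E_0$. This gives the dimensions, the holomorphy and the bounds. The Wronskian of $\cF_j$ with $\cG_{j-1}$ is constant and tends to zero.
\end{proof}

In particular $\cG_0=\cF_1$. We put $\cR_j=\cR\cap\cG_j$. If $E\in D_{j+1}$ is not an eigenvalue, then $\cR$ and $\cG_j$ span all solutions, so $\cR_j$ has dimension $d_j$ and is holomorphic near $E$.

A \emph{frame} of one of these spaces is a matrix whose columns form a basis, except at isolated energies. An affine chart of the Grassmannian provides a real meromorphic frame on the whole domain of the space. Linear algebra with frames will be done over the field of real meromorphic functions. For instance, there is a real meromorphic $N\times N$ solution $\Psi_j$ on $D_{j+1}$ with columns in $\cG_j$ and $\Psi_j(E,0)=I$.

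For $j=0$ this is the Weyl solution $\Psi=\Psi_0=\eta+\varphi M$. The Weyl matrix $M$ is a symmetric Herglotz function whose measure is the spectral measure of $H$. Hence (see e.g.\ \cite{GT}) $|M|\le C/|\im E|$ on bounded sets, and for real $E_0$
\begin{equation}\label{res}
(E_0-E)\Psi\to\phi\,\phi'(0)^T\qquad(E=E_0+i\tau,\ \tau\downarrow0).
\end{equation}
Here the columns of $\phi$ form a real orthonormal basis of eigenfunctions at $E_0$. The limit is zero if $E_0$ is not an eigenvalue.

We also use Levinson's asymptotic theorem \cite{East}. For integrable $V$ and real $E$ other than a threshold, there is a basis of solutions $e^{\pm ik r}(e+o(1))$, where $e$ runs over the channel unit vectors and $k$ is the corresponding wave number. In the Faddeev class this remains true at a threshold, with $1$ and $r$ replacing $e^{\pm ikr}$ when $k=0$.

\begin{lemma}\label{Lfad}
Let $V$ be in the Faddeev class.

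(a) Eigenfunctions with $\Delta_1\le E<\Delta_2$ lie in $\cF_2$, and the eigenvalues do not accumulate at $\Delta_1$.

(b) For $E\in D_1$ near $\Delta_1$ and unit Cauchy data at the origin, $|y(r)|\le Ce^{\nu_nr}$ for all solutions, and $|y(r)|\le Ce^{-\nu_1r}$ for $y\in\cF_1$.
\end{lemma}

\begin{proof}
(a) The first statement follows from Levinson's theorem. The set where $\cR\cap\cF_2\ne0$ is an analytic subset of $D_2$ contained in the real axis, so it is discrete. Below $\Delta_1$ there are finitely many eigenvalues, by Bargmann's bound for the scalar potential $-|V|$.

(b) The free propagator is bounded by $Ce^{\nu_nr}$, so Gronwall's lemma gives the first bound. For the second, solve $y=y_0+\int_{r_0}^\infty\mathsf G(r,s)V(s)y(s)\,ds$, where $y_0$ is the decaying free solution with $y_0(r_0)=c$. The kernel $\mathsf G$ is diagonal. Its entries are $1_{s>r}\sin(k_1(s-r))/k_1$ for the lowest threshold and $e^{ik_j|r-s|}/(2ik_j)$ for the others. Thus $|\mathsf G|e^{\nu_1(r-s)}\le C(1+s)$. For large $r_0$, independent of $E$, the integral operator has norm at most $1/3$ for $\sup e^{\nu_1(r-r_0)}|y|$. The solutions obtained fill $\cF_1$ and satisfy $|y(r)|\le\frac32|c|e^{-\nu_1(r-r_0)}$ and $|y(r_0)|\ge|c|/2$.
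\end{proof}

\subsection{Phase equivalence}

Let $V$ and $\tilde V$ be \emph{exponentially close}, that is, $\|\tilde V-V\|_\varepsilon<\infty$ for some $\varepsilon>0$. Objects attached to $\tilde V$ carry a tilde. For solutions at the same energy put
\begin{equation}\label{B}
B[\tilde y,y]=\lim_{r\to\infty}W[\tilde y,y](r)=W[\tilde y,y](0)-\int_0^\infty\tilde y^T(\tilde V-V)y\,dr .
\end{equation}
This converges when the growth rates of $\tilde y$ and $y$ have sum less than $\varepsilon$, and it vanishes when the sum is negative. By Lemma \ref{Lflag}, $B$ is holomorphic on $\tilde\cG_j\times\cG_j$ for $E\in\Pi_j\cap D_{j+1}$, where
\[
\Pi_j=\{E:2\nu_j<\varepsilon\}.
\]
In particular, on the neighbourhood $\Pi_n$ of $[\Delta_n,\infty)$ the limit
\[
J(E)=\lim_{r\to\infty}\tilde\Phi(E,r)^{-1}\Phi(E,r)
\]
exists and is real, holomorphic and symplectic. It maps a solution for $V$ to the solution for $\tilde V$ with the same asymptotics:
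\begin{equation}\label{JB}
W[\tilde y,Jy]=B[\tilde y,y].
\end{equation}
The maps $J$ compose when three potentials are compared. For $E>\Delta_n$, any map between solutions that multiplies the Cauchy data at $r$ by $I+O(e^{-\alpha r})$, $\alpha>0$, coincides with $J$. Analytic continuations of $J$ and of \eqref{JB} will always start from the two sides of $(\Delta_n,\infty)$.

We call two potentials \emph{phase equivalent} if they are exponentially close and $J\cR=\tilde\cR$ for $E>\Delta_n$. Equivalently, $B[\tilde\varphi,\varphi]=0$ there. This definition needs no assumption on the tails, and it has the usual meaning for integrable potentials.

\begin{prop}\label{PS}
For exponentially close integrable potentials the following are equivalent: (i) they are phase equivalent; (ii) their scattering matrices agree on some interval above $\Delta_n$; (iii) their open-channel scattering matrices agree at all energies other than thresholds and eigenvalues.
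\end{prop}

\begin{proof}
Let $\Delta_j<E<\Delta_{j+1}$, $j\ge1$, not be an eigenvalue. An element $\psi$ of $\cR_j$ tends to zero in the closed channels. In the open channels it behaves as $k^{-1/2}(e^{-ikr}-e^{ikr}S)c$, where $k$ is the diagonal matrix of wave numbers. This defines the symmetric open-channel matrix $S$, and
\[
B[\tilde\psi,\psi]=2i\,\tilde c^{\,T}(\tilde S-S)c .
\]
Under (ii), $B[\tilde\varphi,\varphi]$ vanishes on $\Pi_n$ by analyticity, which is (i). Under (i), $B$ vanishes on $\tilde\cR_j\times\cR_j$ near $(\Delta_n,\infty)$. The upper half of $\Pi_j$ is connected, so $B$ vanishes on these spaces there and, by continuity, at $E$. This gives (iii), which contains (ii).
\end{proof}

Two potentials have the \emph{same bound-state data} if they have the same eigenvalues, embedded ones included, and at each of them the bases in \eqref{res} can be chosen so that
\begin{equation}\label{bs}
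\tilde\phi-\phi=O(e^{-(\nu_n+\delta)r})\quad\text{for some }\delta>0 .
\end{equation}
For potentials of finite range, this says that the asymptotic normalization constants agree in all channels.

\subsection{SUSY partners and the behaviour of $J$ at infinity}

A \emph{SUSY transformation} of order $2m$ is a map
\[
y\mapsto a(E,r)y+b(E,r)y'
\]
which carries solutions for $V$ to solutions for $\tilde V$ at every energy, where $a$ and $b$ are real polynomials in $E$, $a$ has leading term $E^mI$, and $\deg b<m$. We then call $\tilde V$ a \emph{SUSY partner} of $V$. For smooth potentials, replacing $E$ by $H$ turns this map into a differential operator $L$ of order $2m$ with $LH=\tilde HL$.

For phase-equivalent potentials define the $N\times N$ matrix $R(E)$ by $J\varphi=\tilde\varphi R$. For non-real $E\in\Pi_n$ we have $B[\tilde\Psi,\Psi]=0$, so $J\cF_1=\tilde\cF_1$. Since $y=\varphi W[\Psi,y]-\Psi W[\varphi,y]$ and $J$ is symplectic,
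\begin{equation}\label{JR}
R=B[\tilde\Psi,\varphi],\qquad Jy=\tilde\varphi R\,W[\Psi,y]-\tilde\Psi R^{-T}W[\varphi,y].
\end{equation}

\begin{lemma}\label{Linf}
For phase-equivalent potentials, $J$ and $P(E,r)=\tilde\Phi J\Phi^{-1}$ continue holomorphically to a neighbourhood of $E=\infty$, and
\[
P(\infty,r)=\begin{pmatrix}I&0\\ *&I\end{pmatrix}.
\]
If $J$ continues meromorphically to $\C$, then $\tilde V$ is a SUSY partner of $V$. If it is entire, then $\tilde V=V$.
\end{lemma}

\begin{proof}
Let $k=\sqrt E$, $\im k\ge0$, be large, and use the scaled Cauchy data $(y,y'/k)$. In these coordinates $V+\Delta$ is a perturbation of size $O(1/k)$. So $\Phi^{\pm1}$ are bounded by $e^{(\im k+C/|k|)r}$ and, for fixed $r$, differ from their values for $V+\Delta=0$ by $O(e^{r\im k}/k)$.

Suppose $\im k<\varepsilon/3$. Then $E\in\Pi_n$, and
\[
J=I-\int_0^\infty\tilde\Phi^{-1}(\tilde A-A)\Phi\,dr=I+O(1/k).
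\]
Hence $P=I+O(1/k)$ in scaled coordinates.

Suppose $\im k>\varepsilon/4$. We have $\Psi=e^{ikr}I-\int_0^\infty G_0(r,s)(V+\Delta)\Psi\,ds$, where the free Dirichlet Green function satisfies $|G_0|\le|k|^{-1}e^{-|r-s|\im k}$. The integral operator has norm $O(1/k)$ for the weight $e^{(\im k-\varepsilon/5)r}$. Therefore
\[
(\Psi,\Psi'/k)=e^{ikr}(I,iI)+O(k^{-1}e^{-(\im k-\varepsilon/5)r}),
\]
and likewise for $\tilde\Psi$. The first formula in \eqref{JR} now gives a holomorphic $R=I+O(1/k)$. The second continues $J$ to this region. Evaluate its Wronskians at $r$. The exponentials cancel in each term, and again $P=I+O(1/k)$ in scaled coordinates.

The two definitions agree on the overlap. Undoing the scaling, we get $P_{11},P_{22}\to I$, $P_{12}\to0$ and $P_{21}=O(1)$, so the singularity at infinity is removable.

If $J=P(\cdot,0)$ is meromorphic in $\C$, it is rational. Let $q$ be its monic least common denominator. Then $qP$ is a polynomial in $E$, and its first block row is a SUSY transformation. If $q=1$, this transformation is the identity, so $\tilde V=V$.
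\end{proof}

\begin{lemma}\label{Lcont}
If $R$ continues meromorphically to the non-real energies and to a neighbourhood of a real point $E_0$, then so does $J$.
\end{lemma}

\begin{proof}
Off the real axis use \eqref{JR}. Let $\Delta_j\le E_0<\Delta_{j+1}$. The columns of $\varphi$ and $\Psi_j$ form a basis, so we only need to continue $J\Psi_j$. This solution is determined by
\[
W[\tilde\varphi,J\Psi_j]=-R^{-T},\qquad W[\tilde\Psi_j,J\Psi_j]=B[\tilde\Psi_j,\Psi_j].
\]
These relations hold in both halves of $\Pi_j$ by the identity theorem, and their right-hand sides are meromorphic near $E_0$.
\end{proof}

\section{SUSY transformations that preserve all data}

\begin{Th}\label{T1}
Let $0<\gamma<\gamma_*$. For every potential $V$ and every $m$, there is a family $V_t$ of pairwise distinct, phase-equivalent SUSY partners of $V=V_0$ with $\|V_t-V\|_\gamma<\infty$. Here $t$ ranges over a neighbourhood of $0$ in $\mathbb R^m$. If $V$ is in the Faddeev class, the family can be chosen with constant bound-state data.
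\end{Th}

The idea is to couple the fastest-decaying solution to the slowest-growing regular solution at the same energy. We first recall the binary Darboux formula \cite{MS}, which also underlies \cite{SB,LSSB}.

\begin{lemma}\label{Ldar}
Let $HY=Y\Lambda$ with $Y$ real and $\Lambda$ real diagonal. Let $\Omega(r)$ be real, symmetric and invertible, with $\Omega'=Y^TY$ and $W[Y,Y]=\Lambda\Omega-\Omega\Lambda$. Put $Z=Y\Omega^{-1}$, $U=ZY^T$ and $\tilde V=V-2U'$. If $Hy=Ey$ and $E$ is not an entry of $\Lambda$, then
\begin{equation}\label{dar}
\tilde y=y-Z\omega,\qquad\omega=(\Lambda-E)^{-1}W[Y,y],
\end{equation}
satisfies $\tilde H\tilde y=E\tilde y$, and $\tilde y^T\tilde y=y^Ty-(\omega^T\Omega^{-1}\omega)'$.
\end{lemma}

\begin{proof}
Differentiating $Z'=Y'\Omega^{-1}-UZ$ gives
\[
\tilde HZ=Z(\Omega\Lambda+W[Y,Y])\Omega^{-1}=Z\Lambda .
\]
Both claims follow by differentiation from this and $\omega'=Y^Ty$.
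\end{proof}

Now we prove Theorem \ref{T1}.

\begin{proof}
Take $0<\beta<\min(\gamma_*/2,\gamma_*-\gamma)$ and distinct energies $\cE_1,\dots,\cE_m$ in $(\Delta_1-\beta^2,\Delta_1)$ outside the spectrum of $H$. Choose real nonzero solutions $f_a\in\cF_n(\cE_a)$ and $\psi_a\in\cR_1(\cE_a)$. Then $f_a=O(e^{-\gamma_*r})$ and $\psi_a=O(e^{\beta r})$. Put $f=(f_1,\dots,f_m)$, $\psi=(t_1\psi_1,\dots,t_m\psi_m)$, $Y=(f,\psi)$ and
\begin{equation}\label{Om}
\Omega=\begin{pmatrix}-\int_r^\infty f^Tf&I-\int_r^\infty f^T\psi\\[3pt] I-\int_r^\infty\psi^Tf&\int_0^r\psi^T\psi\end{pmatrix}.
\end{equation}
The two sides of $W[Y,Y]=\Lambda\Omega-\Omega\Lambda$ have the same derivative. They agree at $r=0$ in the lower diagonal block, and at infinity in the other blocks.

We have $\Omega_{11}<0$ and $\Omega_{22}\ge0$, and for small $t$ the block $\Omega_{12}$ is invertible for all $r$. If $\Omega\binom uv=0$, then $u^T\Omega_{11}u=v^T\Omega_{22}v$, so $u=0$ and hence $v=0$. Thus Lemma \ref{Ldar} applies and defines $V_t$. Multiplied by $\prod_a(E-\cE_a)$, the map \eqref{dar} is a SUSY transformation.

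Let $\alpha=\gamma_*-\beta>\gamma$, $\mu=(\gamma_*+\beta)/2$ and $\Sigma=\operatorname{diag}(e^{\mu r}I,e^{-\mu r}I)$. Then
\[
\Sigma\Omega\Sigma=\begin{pmatrix}0&I\\I&0\end{pmatrix}+O(e^{-\alpha r}),\qquad Y\Sigma=O(e^{-\alpha r/2}).
\]
Hence $V_t-V=O(e^{-\alpha r})$, and \eqref{dar} multiplies the Cauchy data by $I+O(e^{-\alpha r})$. It is therefore the continuation of $J$. Also, $U=0$ at $t=0$, and $V_t\to V$ uniformly as $t\to0$.

At $r=0$ we have $\psi=0$ and $\Omega_{22}=0$, so $(\Omega^{-1})_{11}=0$. For regular $y$, the second block of $\omega$ vanishes. Thus $Z\omega$ and $\omega^T\Omega^{-1}\omega$ vanish at the origin. So $J\cR=\tilde\cR$, which proves phase equivalence. It also follows that, for $E\ne\cE_a$, the map \eqref{dar} is an isometry between the eigenspaces. For small $t$, the $\cE_a$ remain outside the spectrum.

Next we show that $V_t$ determines $t$. Take a regular solution $y=\varphi c$ with $W[f_a,y]=1$ at $\cE_a$. The residue of $Jy$ at $\cE_a$ is the $a$-th column of $Z$. Write $Z=(Z_1,Z_2)$. The estimates above give $Z_1=O(e^{\beta r})$ and $Z_2=O(e^{-\gamma_*r})$. From $Z\Omega=Y$,
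\[
Z_1-\psi=Z_1(I-\Omega_{12})-Z_2\Omega_{22}=O(e^{(2\beta-\gamma_*)r})\to0 .
\]
The residue is thus $t_a\psi_a+o(1)$. Since $\psi_a\notin\cG_0$ is unbounded, this fixes $t_a$.

Finally, let $V$ be in the Faddeev class. By \eqref{gap} and Lemma \ref{Lfad}(a), there is a $\gamma'<\gamma_*$ such that every eigenfunction is $O(e^{(\gamma'-\nu_n)r})$. If also $\beta<\gamma_*-\gamma'$, then $\tilde\phi-\phi=O(e^{(\gamma'-\alpha-\nu_n)r})$ satisfies \eqref{bs}.
\end{proof}

\section{Uniqueness at the critical rate}

\begin{Th}\label{T2}
Let $V$ and $\tilde V$ be phase equivalent, with $\|\tilde V-V\|_\gamma<\infty$. Suppose that $\gamma>\gamma_*$, or that $\gamma=\gamma_*$ and $V$ is in the Faddeev class. Then $\tilde V$ is a SUSY partner of $V$, and the poles of $J$ are simple and lie at eigenvalues of $H$ or $\tilde H$. If the bound-state data are the same, then $\tilde V=V$.
\end{Th}

\begin{proof}
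Take $\varepsilon=\gamma$. On $D_1$ we have $\nu_n-\nu_1<\gamma$, so $B$ converges whenever one argument is a Weyl solution. In $\Pi_n\setminus\mathbb R$, equation \eqref{JB} and the identities $B[\tilde\varphi,\varphi]=B[\tilde\Psi,\Psi]=0$ give
\begin{equation}\label{Jfull}
J=\begin{pmatrix}-B[\tilde\varphi,\Psi]&0\\[2pt] B[\tilde\eta,\Psi]+B[\tilde\Psi,\eta]&B[\tilde\Psi,\varphi]\end{pmatrix}.
\end{equation}
This continues $J$ meromorphically to $D_1$, with no poles off the real axis.

Let $E_0$ be real with $\nu_n(E_0)-\nu_1(E_0)<\gamma$. This excludes only the point $\Delta_1$, and only when $\gamma=\gamma_*$. If $\Delta_j\le E_0<\Delta_{j+1}$ with $j\ge1$, then $\nu_j+\nu_n<\gamma$ in a neighbourhood of $[E_0,\infty)$. By \eqref{JB}, $R=B[\tilde\Psi_j,\varphi]$ at the non-real points of this neighbourhood. The right-hand side is meromorphic near $E_0$. By Lemma \ref{Lcont}, so is $J$.

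For non-real $E$ near $E_0$, Lemma \ref{Lflag} bounds the integrands in \eqref{Jfull} by
\begin{equation}\label{dom}
C(1+|M|+|\tilde M|)\,e^{\gamma r}|\tilde V-V| .
\end{equation}
Hence $|J|\le C/|\im E|$, and a pole at $E_0$ is at most simple. Dominated convergence and \eqref{res} give, as $E=E_0+i\tau\to E_0$,
\begin{equation}\label{lim}
(E_0-E)B[\tilde y,\Psi]\to B[\tilde y,\phi]\,\phi'(0)^T,\qquad
(E_0-E)B[\tilde\Psi,y]\to\tilde\phi'(0)\,B[\tilde\phi,y].
\end{equation}
So there is no pole unless $E_0$ is an eigenvalue of $H$ or $\tilde H$.

Suppose now that \eqref{bs} holds at $E_0$. Then $B[\tilde y,\phi]=W[\tilde y,\tilde\phi]$ and $B[\tilde\phi,y]=W[\phi,y]$. The residues of the diagonal blocks of \eqref{Jfull} vanish because $\phi$ and $\tilde\phi$ are regular. For the lower left block, the two limits are $\tilde\phi'(0)\phi'(0)^T$ and $-\tilde\phi'(0)\phi'(0)^T$, and they cancel. Thus $J$ is holomorphic at $E_0$.

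It remains to treat $E_0=\Delta_1$ when $\gamma=\gamma_*$. Both potentials are then in the Faddeev class. By Lemma \ref{Lfad}(a), the singularity of $J$ at $\Delta_1$ is isolated. By Lemma \ref{Lfad}(b) and \eqref{gap}, the bound \eqref{dom} still holds, so $|J|\le C/|\im E|$. Put $z=E-\Delta_1$ and apply the maximum principle to $(z^2-\rho^2)(z^2-9\rho^2)J$ on $\rho\le|z|\le3\rho$. This gives $|J|\le C'/\rho$ on $|z|=2\rho$, so the singularity is at most a simple pole. The limits \eqref{lim} and their consequences now apply at $\Delta_1$ as well.

Thus $J$ is meromorphic in $\C$, and it is entire when the bound-state data agree. Lemma \ref{Linf} completes the proof.
\end{proof}

Theorems \ref{T1} and \ref{T2}, with Proposition \ref{PS}, settle the uniqueness problem in the class of \cite{SSB}.

\begin{cor}
Consider the potentials with $\|V\|_\gamma<\infty$, $\gamma>0$. If $\gamma\ge\gamma_*$, each of them is determined within this class by its bound-state data and its scattering matrix on any interval above the highest threshold. If $\gamma<\gamma_*$, none of them is determined within the class, even by its bound-state data and its open-channel scattering matrix at all energies.
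\end{cor}

\section{Completeness of SUSY transformations}

Below the critical rate $J$ need not be rational. The main theorem says that an arbitrarily small change of $\tilde V$, which does not affect the scattering matrix, makes it rational.

\begin{Th}\label{T3}
Two potentials $V$ and $\tilde V$ are phase equivalent if and only if there are a number $\alpha>0$ and phase-equivalent SUSY partners $V_1,V_2,\dots$ of $V$ such that
\[
\sup_{r\ge0}e^{\alpha r}|V_p(r)-\tilde V(r)|\to0\qquad(p\to\infty).
\]
\end{Th}

No assumption is made on the bound states. The proof rests on two lemmas. The first spreads the transformation of Section 3 over a contour of factorization energies. The second uses it to remove the singularities attached to one threshold.

\subsection{Transformations on a contour}

Fix $2\le j\le n$ and an analytic Jordan curve $\Gamma\subset D_j$, symmetric about the real axis. Let $f$ and $\chi$ be matrices of solutions of equal size, real and holomorphic near $\Gamma$, with columns in $\cF_j$ and $\cR_{j-1}$ respectively. Define
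\begin{equation}\label{g}
gy=y+\chi W[f,y]+fW[\chi,y],\qquad G(E,r)=\Phi g\Phi^{-1}.
\end{equation}
The Wronskian vanishes on $\cF_j+\cR_{j-1}$. Hence $g$ is symplectic, satisfies $(g-I)^2=0$, preserves $\cR$, and is the identity on $\cR_{j-1}$.

We look for matrices $X_+$ and $X_-$, holomorphic on the closed interior and the closed exterior of $\Gamma$ respectively, such that
\begin{equation}\label{RH}
X_-=X_+G\ \text{ on }\Gamma,\qquad X_-=I+X^{(1)}(r)/E+O(E^{-2}).
\end{equation}
Let $\mathcal C$ be the Cauchy integral over $\Gamma$ and $\mathcal C_+$ its interior boundary value. With $X=I+\mathcal C[X_+(I-G)]$, the problem becomes
\begin{equation}\label{sie}
X_+-\mathcal C_+[X_+(I-G)]=I\quad\text{in }L^2(\Gamma).
\end{equation}
Since $\det G=1$, the operator in \eqref{sie} is Fredholm of index zero, and it is invertible exactly when \eqref{RH} is solvable \cite{CG}.

\begin{lemma}\label{Ldress}
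Let $0<\alpha<\min_\Gamma(\nu_j-\nu_{j-1})$.

(a) Suppose \eqref{RH} is solvable for all $r\ge0$, and put $U=X^{(1)}_{12}$. Then $\hat V=V-2U'$ is a potential phase equivalent to $V$, and $\hat V-V=O(e^{-\alpha r})$. There are real holomorphic symplectic maps $J_+$ and $J_-$, defined on the closed interior and exterior of $\Gamma$, from solutions for $V$ to solutions for $\hat V$. They preserve regularity, multiply Cauchy data by $I+O(e^{-\alpha r})$, and satisfy $J_-=J_+g$ on $\Gamma$. The map $J_-$ is the map $J$ of the pair $(V,\hat V)$.

(b) For fixed $f$ and small $\sigma=\max_\Gamma|\chi'(E,0)|$, the problem is solvable for all $r\ge0$, and $|\hat V-V|\le C\sigma e^{-\alpha r}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lflag} and $G'=[A,G-I]$, we have $|G-I|+|G'|\le C\sigma e^{-\alpha r}$ on $\Gamma$. If $\sigma$ is small or $r$ is large, the Neumann series solves \eqref{sie}, and the same bound holds for $X-I$, $U$ and their $r$-derivatives. In case (a), the solution is Lipschitz in $r$ on the remaining compact interval, because the operator is invertible. This proves all the estimates.

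By Liouville's theorem, $\det X=1$ and the solution is unique. Uniqueness makes $X$ real and symplectic, so $U$ is real and symmetric. The jump of $X\Phi$ is $g$, which does not depend on $r$. Hence $\hat A=(X'+XA)X^{-1}$ is entire in $E$. Expanding at infinity gives
\[
\hat A=\begin{pmatrix}-U&I\\V+\Delta-E+X^{(1)}_{11}-X^{(1)}_{22}&U\end{pmatrix}.
\]
The $1/E$ term of the upper right block of $X'=\hat AX-XA$ gives
\[
X^{(1)}_{11}-X^{(1)}_{22}=-U'-U^2 .
\]
Therefore a solution of $z'=\hat Az$ satisfies $z_1'=z_2-Uz_1$ and $z_1''=(\hat V+\Delta-E)z_1$. In other words, $\left(\begin{smallmatrix}I&0\\-U&I\end{smallmatrix}\right)X_\pm$ carries Cauchy data for $V$ to Cauchy data for $\hat V$. Its values at $r=0$ define $J_\pm$.

At $r=0$ the jump $g$ is block lower triangular, with $\det g_{22}=1$. So $\det X_{22}$ has no jump and equals $1$. Then $X_{12}X_{22}^{-1}$ has no jump and vanishes at infinity, so $X_{12}=0$. Thus $J_\pm$ preserve regularity. The half-line $[\Delta_n,\infty)$ lies outside $\Gamma$, so $J_-=J$ there, and $\hat V$ is phase equivalent to $V$.
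\end{proof}

\subsection{Induction on the thresholds}

We say that a phase-equivalent pair $(V,\tilde V)$ has \emph{property $C_j$} if, for a meromorphic frame $\psi$ of $\cR_j$ on $D_{j+1}$, the function $J\psi$ continues meromorphically to $D_{j+1}$. Property $C_0$ is void. Property $C_n$ says that $R$ is meromorphic in $\C$.

\begin{lemma}\label{Lstep}
Let $1\le j\le n$, and let $(V,\tilde V)$ have property $C_{j-1}$ with $\|\tilde V-V\|_\varepsilon<\infty$. There is an $\alpha>0$, depending only on $\varepsilon$ and the thresholds, with the following property. For every $\delta>0$ there is a potential $\hat V$, phase equivalent to $V$, such that $|\hat V-\tilde V|\le\delta e^{-\alpha r}$ and $(V,\hat V)$ has property $C_j$.
\end{lemma}

\begin{proof}
\emph{Step 1: the singularities lie in a compact subset of $D_j$.} Choose $\rho>\max(\gamma_*^2,\varepsilon^2)$ so that $\nu_n-\nu_1<\varepsilon$ for $|E-\Delta_j|>\rho$, and put
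\[
K=\{E:2\nu_j\ge\varepsilon,\ |E-\Delta_j|\le\rho\}.
\]
In the variable $k_j$, the domain $D_j$ is the upper half-plane and $K$ is compact and convex. So $D_j\setminus K$ is connected.

Let $y$ be a meromorphic solution with values in $\cR_j$. By \eqref{JB}, the regular solution $Jy$ has derivative
\[
(Jy)'(0)=B[\tilde\Psi_j,y]=B[\tilde\Psi,y].
\]
The first expression is meromorphic on $\Pi_j\cap D_{j+1}$, and the second on $\{E\in D_1:|E-\Delta_j|>\rho\}$. The overlap has two components, both bordering on $(\Delta_n,\infty)$, so the expressions agree there. Hence $Jy$ continues to the union of the two sets, which is $D_{j+1}\setminus K$.

\emph{Step 2: the singular part lies in $\tilde\cR_{j-1}$.} On $D_j$ choose real meromorphic frames $\psi$ of $\cR_{j-1}$, $(\psi,a)$ of $\cR_j$, and $\tilde f$ of $\tilde\cF_j$. By $C_{j-1}$, the function $\tilde\psi=J\psi$ is meromorphic on $D_j$. Since $W[\tilde f,\tilde\psi]=B[\tilde f,\psi]=0$, it is a frame of $\tilde\cR_{j-1}$.

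The pairing $B[\tilde f,a]$ is meromorphic on the whole of $D_j$, because the rates $-\nu_j$ and $\nu_j$ cancel. The linear map $\tilde y\mapsto W[\tilde f,\tilde y]$ on $\tilde\cR$ has kernel $\tilde\cR_{j-1}$, and it is onto by a count of dimensions. So there is a real meromorphic regular solution $\tilde a$ on $D_j$ with $W[\tilde f,\tilde a]=B[\tilde f,a]$. By \eqref{JB},
\begin{equation}\label{split}
Ja=\tilde a+\tilde\psi h\quad\text{on }D_j\setminus K,
\end{equation}
where the matrix $h$ is real and meromorphic on $D_j\setminus K$. For $j=1$ the last term is absent, so $C_1$ holds and we take $\hat V=\tilde V$.

Let $j\ge2$. The columns of $Ja$ are independent modulo $\tilde\cR_{j-1}$, so $W[\tilde f,\tilde a]$ has full column rank. Hence there is a real meromorphic $f$ on $D_j$, with columns in $\tilde\cF_j$, such that $W[f,\tilde a]=I$.

\emph{Step 3: removal of the singular part.} Let $\Gamma$ be a circle in the upper $k_j$ half-plane, centred on the imaginary axis and enclosing $K$. By varying its radius slightly we avoid all poles, while $\Gamma$ stays in a compact subset of $D_j$ fixed by $\varepsilon$ and the thresholds. Take $\alpha>0$ below the minimum of $\nu_j-\nu_{j-1}$ on that subset.

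By Runge's theorem, $h$ can be approximated uniformly on $\Gamma$ by a real rational matrix $h_0$ with poles off $\Gamma$. Apply Lemma \ref{Ldress}(b) to the potential $\tilde V$, with $f$ as above and
\[
\chi=\tilde\psi\,(h_0-h).
\]
If the approximation is close enough, we obtain a phase-equivalent $\hat V$ with $|\hat V-\tilde V|\le\delta e^{-\alpha r}$.

The map of the pair $(V,\hat V)$ is $\hat J=J_-J$. By Step 1, its restriction to $\cR_j$ is meromorphic in the part of $D_{j+1}$ outside $\Gamma$. On $\Gamma$ we have $g\tilde\psi=\tilde\psi$ and $gJa=Ja+\chi$. With \eqref{split}, this gives
\[
\hat J\psi=J_+\tilde\psi,\qquad\hat Ja=J_+(\tilde a+\tilde\psi h_0).
\]
Both right-hand sides are meromorphic inside $\Gamma$. This is property $C_j$.
\end{proof}

Now we can prove Theorem \ref{T3}.

\begin{proof}
Let $V$ and $\tilde V$ be phase equivalent. Apply Lemma \ref{Lstep} for $j=1,\dots,n$ in turn, replacing $\tilde V$ by $\hat V$ and $\varepsilon$ by $\min(\varepsilon,\alpha/2)$ after each step. The rates obtained do not depend on $\delta$. We thus find a fixed $\alpha>0$ and, for every $\delta$, a potential $\hat V$ with $|\hat V-\tilde V|\le n\delta e^{-\alpha r}$ such that $(V,\hat V)$ is phase equivalent and has property $C_n$. By Lemmas \ref{Lcont} and \ref{Linf}, $\hat V$ is a SUSY partner of $V$.

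Conversely, suppose the $V_p$ are given. Then $\tilde V$ is exponentially close to $V$. For $E>\Delta_n$, the matrix $T=\tilde\Phi^{-1}\Phi_p$ solves
\[
T'=\tilde\Phi^{-1}(A_p-\tilde A)\tilde\Phi\,T,\qquad T(0)=I,
\]
and the coefficient tends to zero in $L^1$. So the map $J$ of the pair $(V_p,\tilde V)$ tends to $I$. The maps of the pairs $(V,V_p)$ preserve regularity. Composing and letting $p\to\infty$, we see that the map of $(V,\tilde V)$ does too.
\end{proof}

\section{Examples}

\subsection{Two channels: the missing function}

Let $N=n=2$, and let $V$ be integrable and without eigenvalues. The Jost solution $f\sim e^{ik_2r}e_2$ spans $\cF_2$ and is real and holomorphic on $D_2$. Its value $(u_1,u_2)^T$ at the origin never vanishes, so $\psi=\varphi\,(u_2,-u_1)^T$ spans $\cR_1$.

Let $\mathcal A$ be the vector space of real functions $h$ that are holomorphic in some neighbourhood of $[\Delta_2,\infty]$ on the Riemann sphere and vanish at infinity. Denote by $g_h$ the map \eqref{g} with $\chi=h\psi$, so that $g_{h_1}g_{h_2}=g_{h_1+h_2}$. For $h\in\mathcal A$, consider \eqref{RH} on a curve enclosing the singularities of $h$. The choice of the curve is immaterial. Call $h$ \emph{admissible} if the problem is solvable at $r=0$.

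\begin{Th}\label{T4}
For every $h\in\mathcal A$, problem \eqref{RH} is solvable for all $r>0$, and $th$ is admissible for all real $t$ outside a discrete set. The map $h\mapsto V_h=V-2U'$ is a bijection from the admissible functions onto the potentials without eigenvalues that are phase equivalent to $V$.
\end{Th}

\begin{proof}
The statement on $th$ follows from the analytic Fredholm theorem, since the operator in \eqref{sie} is the identity at $t=0$.

\emph{Solvability.} We use a positivity argument of the type of \cite{Zhou}. Fix $r>0$ and suppose that the operator has a kernel. Since $G$ is real and symplectic, a kernel element yields real holomorphic solutions $y_\pm(E)$, not identically zero, with $y_+=g_hy_-$ on $\Gamma$. The Cauchy data of $y_-$ at $r$ are holomorphic at infinity and vanish there. Put
\[
w(E)=y(0)^T[y'(0)-My(0)]=-W[\varphi,y]^TW[\Psi,y].
\]
This is the Wronskian of the components of $y$ in $\cF_1$ and in $\cR$. The map $g_h$ preserves both spaces, so $w$ has no jump and is holomorphic for $\im E>0$.

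For integrable $V$, iteration with the free Green function of $-d^2/dr^2+\Delta$ gives $M=i\sqrt E\,I+O(1)$ for large $E$, up to the real axis. Together with the estimates in Lemma \ref{Linf}, evaluated at $r$, this gives $w=O(|E|^{-3/2})$. Hence $\int w(x+i\tau)\,dx=0$ for $\tau>0$. On bounded intervals,
\[
\im w(x+i\tau)=-y(x,0)^T\,\im M(x+i\tau)\,y(x,0)+O(\tau+\tau|M|),
\]
and the error tends to zero boundedly, almost everywhere. Now $\im M\ge0$, and $\im M$ is positive definite for large positive $x$. Letting $\tau\downarrow0$, we find that $y_-(x,0)=0$ for such $x$.

So $y_-$ is regular for all $E$, and $y_-'(r)=\varphi'\varphi^{-1}y_-(r)$. But $\varphi'\varphi^{-1}\sim\sqrt{-E}\,I$ as $E\to-\infty$, while $y_-(r)$ and $y_-'(r)$ vanish to integer order at infinity. This forces $y_\pm=0$, a contradiction.

For admissible $h$, Lemma \ref{Ldress}(a) now gives a phase-equivalent $V_h$. It has no eigenvalues, because $J_\pm$ and their inverses preserve regularity and square integrability.

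\emph{Injectivity.} Choose a real holomorphic regular solution $a$ on $D_2$ with $W[f,a]=1$. It exists because $u_1$ and $u_2$ have no common zero. If $V_{h_1}=V_{h_2}$, then $J_{+,1}g_{h_1}=J_{+,2}g_{h_2}$ on a common curve. So $g_{h_1-h_2}a-a=(h_1-h_2)\psi$ continues holomorphically to its interior. Then $h_1-h_2$ is entire and vanishes at infinity, so it is zero.

\emph{Surjectivity.} Let $\tilde V$ be phase equivalent to $V$ and without eigenvalues. On $\Pi_1\cap D_2$ the pairing $B$ defines, as in \eqref{JB}, a holomorphic map
\[
\bar J:\cG_1/\cF_2\to\tilde\cG_1/\tilde\cF_2 .
\]
In $\Pi_2$ it is induced by $J$, so it is symplectic and maps $\cR_1$ to $\tilde\cR_1$. On $D_1$ the quotient is the sum of the lines $\cR_1$ and $\cF_1/\cF_2$. The map $\bar J$ respects this splitting and is given on the two lines by $B[\tilde\Psi,\psi]$ and $B[\tilde\psi,\Psi]$, which are holomorphic on $D_1$. Thus $\bar J$ is holomorphic on all of $D_2$.

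Define a symplectic map $J_0$ on $D_2$ by $f\mapsto\tilde f$ and $a\mapsto\tilde a$, and by $\bar J$ on the $W$-orthogonal complement of $f$ and $a$, which is isomorphic to $\cG_1/\cF_2$. This complement contains $\psi$, so $J_0\cR=\tilde\cR$. Also $Jf=\tilde f$, because $f-\tilde f=o(e^{-\nu_2r})$ and all solutions are $O(e^{\nu_2r})$.

Consider $g=J_0^{-1}J$, which by Lemma \ref{Linf} is holomorphic outside a compact subset of $D_2$. It fixes $f$, acts trivially on $\cG_1/\cF_2$ and preserves $\cR$. Hence $ga=a+h\psi$ for some real holomorphic $h$. The map $g_{-h}g$ fixes $f$ and $a$ and is trivial on their complement, so $g=g_h$.

Use Cauchy's formula to write $h=h_++h_-$, with $h_+$ holomorphic on $D_2$ and $h_-\in\mathcal A$. Then
\[
X_-=P(\infty,r)^{-1}P,\qquad X_+=P(\infty,r)^{-1}\tilde\Phi J_0g_{h_+}\Phi^{-1}
\]
solve \eqref{RH} for $h_-$ and all $r\ge0$. The first block row of $X_-\Phi$ solves the equations for both $V_{h_-}$ and $\tilde V$. So these potentials coincide.
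\end{proof}

\subsection{Transparent partners of $V\equiv0$}

For $V\equiv0$, the matrix $g_h-I$ is strictly triangular when the Cauchy data are ordered as $y_1,y_2,y_2',y_1'$. The Neumann series for \eqref{sie} at $r=0$ then terminates, so every $h$ is admissible. Exponentially decreasing two-channel potentials with unit scattering matrix and no bound states are therefore in one-to-one correspondence with $\mathcal A$.

An elementary one is obtained by placing the factorization energy at the lower threshold. Let $\Delta_1=0$ and $\Delta_2=\gamma_*^2$, and use $f=e^{-\gamma_*r}e_2$ and $\psi=t\,r\,e_1$ in \eqref{Om}. Here $\Omega_{12}=1$, so every real $t$ is allowed. With $u=t\,r\,e^{-\gamma_*r}$ we find
\begin{equation}\label{ex}
\tilde V=-2\frac{d}{dr}\left[\frac1{1+ru^2/(6\gamma_*)}
\begin{pmatrix}u^2/(2\gamma_*)&u\\u&-ru^2/3\end{pmatrix}\right].
\end{equation}
As in Section 3, the open-channel scattering matrix is the identity at all energies, and there is no eigenvalue $E\ne0$. At $E=0$, the space $\tilde\cF_2$ is spanned by the second column of $Z$, which equals $e_2$ at the origin. By Lemma \ref{Lfad}(a), zero is not an eigenvalue either. The potential \eqref{ex} is $O(re^{-\gamma_*r})$. It belongs to every class with $\gamma<\gamma_*$ and misses the hypothesis of Theorem \ref{T2} only by a power of $r$.

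The Born approximation shows the mechanism. Let $v(p)=\int_0^\infty V_{12}(r)\cos(pr)\,dr$. The inelastic amplitude is proportional to $v(k_1-k_2)-v(k_1+k_2)$, and $(k_1-k_2)(k_1+k_2)=\gamma_*^2$. So the part of $v$ that is invariant under $p\mapsto\gamma_*^2/p$ is not seen. To first order in $t$, \eqref{ex} gives $v=-4t\gamma_*p^2/(p^2+\gamma_*^2)^2$, which is invariant. Its poles $\pm i\gamma_*$ lie at the critical distance from the real axis.

\section{Conclusion and perspectives}

With threshold differences, exponential decay does not make the inverse problem uniquely solvable. Uniqueness requires the decay rate to reach $\gamma_*$. Below this rate, the closed-channel input of the Marchenko equation cannot be recovered from the scattering matrix and the bound-state data, and an inversion scheme that supplies it selects one potential among infinitely many. SUSY transformations are complete for this ambiguity: from one solution of the inverse problem they generate a dense set of all exponentially close solutions.

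Three restrictions remain. We have assumed equal reduced masses, and with unequal ones $\nu_n-\nu_1$ is unbounded. We have assumed potentials bounded at the origin, as in \cite{SSB}, which excludes the centrifugal singularity there. Finally, Theorem \ref{T3} does not cover pairs whose difference decays more slowly than every exponential. Removing these restrictions, and finding stable reconstruction procedures above the critical rate, are natural next problems.

\end{document}
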